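\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{theorem}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sO}{\mathcal{O}}
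\newcommand{\sV}{\mathcal{V}}
\newcommand{\Ca}{\mathsf{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}
\title[Moving exponents along walls]{Moving exponents along walls of mixed multiplier ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cartier operator, mixed test ideal, multiplier ideal, weak ordinarity, Hausdorff dimension}
\subjclass[2020]{13A35, 14F18, 28A80}

\begin{abstract}
We prove a version of the Musta\c{t}\u{a}--Srinivas conjecture in which the functions are fixed and the real exponents move. For a large class of walls of mixed multiplier ideals, in any dimension, the points at which test ideals reproduce the jump at a Zariski dense set of primes form a set of full Hausdorff dimension. The main input is a bound, uniform in the characteristic, for the number of exponents at which an iterated Cartier operator vanishes. We also answer in the negative a question of Carvajal-Rojas and St\"abler on the convergence of constancy regions.
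\end{abstract}
\maketitle

\section{Introduction}

Let $X=\Spec R$ be a smooth complex affine variety of dimension at least two and let $f_1,\ldots,f_n\in R$ be nonzero. To each $t\in\bR^n_{\geq 0}$ one attaches the mixed multiplier ideal $\sJ(f^t)$. Reducing modulo a closed point $\p$ of an arithmetic model, one also obtains the mixed test ideal $\tau_\p(f^t)$. Hara and Yoshida \cite{HY} showed that for a fixed $t$ the two agree at a general $\p$.

The difficulty lies on the walls where $\sJ$ jumps, because $\tau_\p$ may jump slightly earlier. Let us call $t$ \emph{ordinary at $\p$} if
\[
\tau_\p(f^{\lambda t})=\sJ(f^{\lambda t})_\p\qquad\text{for all $\lambda$ in a neighborhood of $1$.}
\]
Musta\c{t}\u{a} and Srinivas conjecture that test ideals and multiplier ideals agree along any rational ray at a Zariski dense set of $\p$. In particular, every rational $t$ should be ordinary at such a set. Their conjecture is equivalent to the weak ordinarity conjecture for smooth projective varieties \cite{MS,Mus}, which is open already for curves. Known cases include polynomials with general coefficients or special support; see \cite{Her,Shi}.

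With several exponents there is room to move along a wall. P\'erez \cite{Per} found that the constancy regions of $\tau_\p$ can be bounded by a staircase that touches the wall in a Cantor set. Hern\'andez and Teixeira \cite{HT} analyzed such staircases for lines in the plane. Carvajal-Rojas and St\"abler \cite[\S5.2]{CRS} worked out P\'erez's example in every odd characteristic and asked how constancy regions behave as $p\to\infty$. Our observation is that these Cantor sets can be so thick that infinitely many of them, in different characteristics, have many points in common.

We need some terminology. Let $E_j$ be the components of the divisor of $f_1\cdots f_n$ on a log resolution and set $\ell_j(t)\coloneqq\sum_i t_i\ord_{E_j}f_i$. Fix a component $W=E_0$ and a rational affine subspace $L\subset\bR^n$ of dimension $r\geq 1$ on which $\ell_0$ is a constant integer. Let $\Lambda\subset\bZ^n$ be the lattice of vectors parallel to $L$. A \emph{face} of $L$ is a connected component of the locus where no other $\ell_j$ is an integer. We extend $\sJ$ to $\bR^n$ by $\sJ(f^{t+a})=f^a\sJ(f^t)$ for $a\in\bZ^n$. The \emph{jump}
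\[
\sJ(f^{t-(\eps,\ldots,\eps)})/\sJ(f^t),\qquad 0<\eps\ll1,
\]
is then constant on each face. Finally, fix a rational point $t_0\in L$ and call $\p$ \emph{admissible} if its characteristic $p$ satisfies $(p-1)t_0\in\bZ^n$.

\begin{thmA}[Theorem \ref{thm.main}]
Suppose that $W$ lies over a point of $X$. Let $\Phi$ be a face of $L$ whose jump has length $h\geq1$, and assume the following.
\begin{enumerate}
\item[(a)] On every face of $L$ the jump has length at least $h$.
\item[(b)] For every $m\geq1$, the functions $f^{b}(x_1)\cdots f^{b}(x_h)$ with $b\in m\Lambda$ generate the function field of $\Sym^hW$.
\end{enumerate}
Then, in every nonempty open subset of $\Phi\cap\bR^n_{>0}$, the points that are ordinary at a Zariski dense set of $\p$ form a set of Hausdorff dimension $r$.
\end{thmA}

No arithmetic hypothesis on $W$ is made, and the primes can be selected from any prescribed dense set of admissible ones. Both conditions can be arranged by adding finitely many functions with small exponents. The following is the simplest instance.

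\begin{thmB}[Theorem \ref{thm.auxiliary}, Example \ref{ex.cone}]
Let $F\in\bQ[x_1,\ldots,x_\nu]$, $\nu\geq 2$, be a form of degree $\delta$ defining a smooth projective hypersurface. Let $\nu\leq k\leq\delta$ be an integer and let $\sigma\in(0,1]$ be rational. There are linear forms $g_0,\ldots,g_r$ over $\bQ$, with $r\geq1$, such that for a set of Hausdorff dimension $r$ of vectors $s\in\bR_{>0}^{r+1}$ with $\sum s_i=\sigma$, the exponent of
\[
F^{(k-\sigma)/\delta}g_0^{s_0}\cdots g_r^{s_r}
\]
is ordinary at infinitely many primes.
\end{thmB}

For $k=\nu$ this says that the $F$-pure threshold of the displayed divisor equals its log canonical threshold, which is $1$, at infinitely many primes. We stress that the exponents come from a limiting process. We do not obtain rational ones, so the Musta\c{t}\u{a}--Srinivas conjecture itself is not settled here.

For one prime at a time much less is required. Call $t$ a \emph{contact point at $\p$} if $\tau_\p(f^{\lambda t})\not\subset\sJ(f^t)_\p$ for all $\lambda<1$. Since $\tau_\p(f^t)\subset\sJ(f^t)_\p$, the test ideal then jumps exactly at $t$.

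\begin{thmC}[Theorem \ref{thm.contact}]
Suppose that $R$ and the $f^b$ with $b\in\Lambda$ generate the function field of $W$. Let $Q\subset\bR^n_{>0}$ be a closed cube in a face with nonzero jump. There is a constant $c$ such that, for general admissible $\p$, the contact points in any ball of radius $c/p$ centered in $Q$ have Hausdorff dimension at least $r-c/\log p$. This applies to every wall of every hyperplane arrangement, in all large characteristics.
\end{thmC}

By contrast, Example \ref{ex.hausdorff} shows that an individual constancy region need not converge in the Hausdorff distance as $p\to\infty$. This answers a question from \cite[\S5.2]{CRS}.

The proofs combine three known tools. The first is Hara's surjectivity criterion \cite{Har}, which rests on \cite{DI}. It gives an error of size $1/p$, as in the work of Bhatt and Singh \cite{BS}, and we absorb this error by moving the exponents. The second is the system of difference equations satisfied by twisted de Rham cohomology \cite{LS}, whose zeros we count with the argument of Szemer\'edi's cube lemma \cite{Sze}; compare \cite{Met} for recurrences in one variable. The third is a counting argument from the theory of subshifts, in the manner of \cite{Mil}. For curves, the idea of varying a tame character to obtain large Hasse--Witt invariants appears in the work of Tamagawa \cite{Tam}; see also \cite{Yan}.

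\section{On Kummer Twists of Canonical Modules}

Any finite collection of complex data is spread out over a finitely generated subring $A\subset\bC$ that is smooth over $\bZ$. We write $\p$ for a closed point of $\Spec A$ and $p$ for its characteristic. A statement holds for \emph{general} $\p$ if it holds at all closed points of a dense open subset. By generic freeness, the cohomology of finitely many coherent sheaves, on a scheme projective over an affine one, commutes with reduction modulo a general $\p$. We usually drop $\p$ from the notation.

We denote by $\Ca$ the Cartier operator on rational top forms in characteristic $p$. It kills exact forms, satisfies $\Ca(g^p\eta)=g\Ca(\eta)$, and commutes with residues and with separable pullbacks. On a smooth variety it maps $\omega(B)$ to $\omega(\lceil B/p\rceil)$ for every divisor $B$.

\begin{theorem}[{\cite[Proposition 3.6, Corollary 3.8]{Har}}]\label{thm.hara}
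Let $Z$ be a smooth variety over a perfect field $k$ of characteristic $p>\dim Z$, projective over an affine variety. Let $D$ be a reduced simple normal crossing divisor such that $(Z,D)$ lifts to $W_2(k)$. Let $B$ be an ample divisor supported on $D$ with $H^j(Z,\Omega^i_Z(\log D)(B-D))=0$ for all $i$ and all $j>0$. Then
\[
\Ca\colon H^0(Z,\omega_Z(B))\to H^0(Z,\omega_Z(\lceil B/p\rceil))
\]
is surjective.
\end{theorem}

\begin{setup}\label{set.kummer}
Let $W$ be a smooth complex variety of dimension $d$ with a surjective projective morphism to an affine variety $\Spec S$. Let $M$ be a lattice and let $a\mapsto u^a$ be a homomorphism $M\to\bC(W)^\times$. We assume that all $\Div u^a$ are supported on a simple normal crossing divisor $D=\sum D_j$, and we extend $\Div u^a$ linearly to $M_\bR$. For $t\in M_\bR$, set
\[
N(t)\coloneqq H^0\bigl(W,\omega_W(-\lfloor\Div u^t\rfloor)\bigr).
\]
Fix $t_0\in M_\bQ$ and a sublattice $\Lambda\subset M$ of rank $r\geq1$. We identify $\Lambda=\bZ^r$, use the maximum norm on $\bR^r$, and write $N[x]\coloneqq N(t_0+x)$ for $x\in\bR^r$.
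\end{setup}

We have $N(t+a)=u^aN(t)$ for $a\in M$. Hence there are only finitely many of these modules up to translation, and they all reduce well modulo a general $\p$.

The coefficients of $\Div u^{t_0+x}$ are affine functions of $x$. Let $H\subset\bR^r$ be the set where some nonconstant one is an integer. This is a locally finite, $\Lambda$-periodic union of hyperplanes. The components of its complement are called \emph{chambers}. They are convex, and $N[x]$ is constant on each of them. We write $N[Q]$ for its value on a subset $Q$ of a chamber.

We call $\p$ \emph{admissible} if $(p-1)t_0\in M$. Admissible points are Zariski dense by Dirichlet's theorem. For such a point, set
\[
\kappa(\eta)\coloneqq\Ca\bigl(u^{(p-1)t_0}\eta\bigr).
\]
Then $\kappa^eN[p^ex]=\Ca^eN(p^e(t_0+x))\subset N[x]$.

\begin{definition}
The \emph{non-nilpotent locus} at an admissible $\p$ is
\[
\Sigma_\p\coloneqq\{x\in\bR^r\mid\kappa^eN[p^ex]\neq0\text{ for all }e\geq0\}.
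\]
A sublattice $\Lambda'\subset M$ is \emph{separating} if $S[u^b\mid b\in\Lambda']$ has fraction field $\bC(W)$.
\end{definition}

\begin{lemma}\label{le.order}
Let $t\in M_\bR$, let $\lambda_j$ be the coefficient of $D_j$ in $\Div u^t$, and let $\mu$ be the minimum of $1$ and the numbers $1-\{\lambda_j\}$. For $\eta\in N(t)$ and a prime divisor $v$ on a smooth proper birational model of $W$, we have
\[
\ord_v\eta+1-\ord_vu^t\geq\mu .
\]
This also holds modulo a general $\p$.
\end{lemma}
\begin{proof}
If the center of $v$ is not contained in $D$, the left-hand side is at least $1$. Otherwise, let $z_j$ be local equations of the $D_j$ containing it. Then $\eta$ is $\prod z_j^{\lfloor\lambda_j\rfloor+1}$ times a local section of $\omega_W(D)$, and the latter has order at least $-1$ along $v$. So the left-hand side is at least $\sum(1-\{\lambda_j\})\ord_vz_j\geq\mu$.
\end{proof}

Thus $N(t)$ consists of the forms with $\ord_v\eta+1>\ord_vu^t$ for all such $v$. We use this to turn questions about ranks into questions about nonvanishing.

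\begin{lemma}[Exterior powers]\label{le.exterior}
Suppose that $S=\bC$, $d\geq1$, and $h\geq1$. There is an instance of Setup \ref{set.kummer} on a resolution $W_h$ of $\Sym^hW$, with the same $\Lambda$, in which $b\in\Lambda$ is sent to $u^b(x_1)\cdots u^b(x_h)$. Its modules are $\bigwedge^hN[x]$ and, for general admissible $\p$, its operator is $\bigwedge^h\kappa$.
\end{lemma}
\begin{proof}
The symmetric group acts faithfully on $\bC(W^h)$. Choose a nonzero function $\xi$ there that transforms by $\operatorname{sgn}^{d+1}$. Take the lattice $M\oplus\bZ$, the homomorphism $(a,i)\mapsto\xi^{2i}\prod_ju^a(x_j)$, the base point $(t_0,1/2)$, and a log resolution $W_h$ of these data.

In characteristic zero, $\ord_v\eta+1$ is multiplied by the ramification index under a finite extension. By the description above, $\eta\mapsto\eta/\xi$ therefore identifies the module at $x$ on $W_h$ with the $\operatorname{sgn}^{d+1}$-part of the module $N[x]^{\otimes h}$ on $W^h$. Permutations act on products of $d$-forms with the extra sign $\operatorname{sgn}^d$, so this part is $\bigwedge^hN[x]$. These identifications spread out. They are compatible with the operators because $\Ca(\xi^{p-1}\eta)=\xi\Ca(\eta/\xi)$ and $\Ca$ is multiplicative on external products.
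\end{proof}

\section{Cartier Operators with Moving Exponents}

We work in Setup \ref{set.kummer} and fix a finite set $\Omega$ of nonzero rational $d$-forms on $W$.

\subsection{Bounded displacements}
The operator $\kappa$ may well kill $u^a\omega$ for a given exponent $a$. The next result says that boundedly many neighboring exponents always suffice.

\begin{proposition}\label{pro.key}
Suppose that $m\Lambda$ is separating. There is a constant $c$ such that the following holds for general admissible $\p$. If $\omega\in\Omega$ and $a\in\Lambda$ satisfies $\dist(a/p,H)\geq c/p$, then
\[
N[a/p]\subset\sum_{b\in m\Lambda,\ |b|\leq c}\kappa\bigl(S\,u^{a+b}\omega\bigr).
\]
\end{proposition}
\begin{proof}
Set $S'\coloneqq S[u^b\mid b\in m\Lambda]$. Choose $0\neq g\in S'$ such that $U\coloneqq\Spec S'[1/g]$ is an open subset of $W\setminus D$ and each $\omega\in\Omega$ generates $\omega_U$. Take a projective closure of $U$ over $S$ whose boundary is a hyperplane section. By blowing up centers in the boundary, we obtain a smooth $W'$ that maps to $W$ and for which $D'\coloneqq W'\setminus U$ is a simple normal crossing divisor supporting an ample divisor $\Gamma$. Passing to a multiple of $\Gamma$, we have
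\begin{equation}\label{eq.serre}
H^j\bigl(W',\Omega^i_{W'}(\log D')(\Gamma-D')\bigr)=0\qquad\text{for all $i$ and all $j>0$.}
\end{equation}
For each $\omega\in\Omega$, the space $H^0(\omega_{W'}(\Gamma))$ is a finitely generated $S$-submodule of $S'[1/g]\omega$. Replacing $\Gamma$ by $\Gamma-k\Div g$ multiplies this module by $g^k$ and preserves \eqref{eq.serre}. So, for $c$ large, we may assume that
\begin{equation}\label{eq.span}
H^0\bigl(W',\omega_{W'}(\Gamma)\bigr)\subset\sum_{b\in m\Lambda,\ |b|\leq c}S\,u^b\omega\qquad\text{for all $\omega\in\Omega$.}
\end{equation}
Both statements survive reduction modulo a general $\p$. The reduction of $(W',D')$ lifts modulo $p^2$ since $A$ is smooth over $\bZ$.

Put $t\coloneqq t_0+a/p$ and $B\coloneqq\Gamma-\Div u^{(p-1)t_0+a}$. As $B\sim\Gamma$, Theorem \ref{thm.hara} applies for every $a$ and gives
\[
H^0\bigl(\omega_{W'}(\lceil B/p\rceil)\bigr)=\Ca\,H^0\bigl(\omega_{W'}(B)\bigr)=\kappa\Bigl(u^aH^0\bigl(\omega_{W'}(\Gamma)\bigr)\Bigr).
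\]
By \eqref{eq.span}, it remains to see that the left-hand side contains $N(t)$. Note that
\[
B/p=-\Div u^t+(\Gamma+\Div u^{t_0})/p .
\]
Let $c_0$ bound the absolute values of the coefficients of $\Gamma+\Div u^{t_0}$. For $\eta\in N(t)$ and a prime divisor $v$ on $W'$, Lemma \ref{le.order} gives
\[
\ord_v\eta+1+\ord_v(B/p)\geq\mu-c_0/p .
\]
The coefficients of $\Div u^{t_0+x}$ that do not depend on $x$ contribute fixed positive numbers to the minimum $\mu$. The others contribute at least a fixed positive multiple of $\dist(a/p,H)$. Hence $\mu>c_0/p$ once $c$ and $p$ are large. The integer $\ord_v\eta+\ord_v\lceil B/p\rceil$ is then greater than $-1$, as required.
\end{proof}

\begin{theorem}\label{thm.oneprime}
Suppose that $\Lambda$ is separating, and let $Q$ be a closed cube in a chamber with $N[Q]\neq0$. There is a constant $c$ such that, for general admissible $\p$, every ball of radius $c/p$ centered in $Q$ meets $\Sigma_\p\cap Q$ in a set of Hausdorff dimension at least $r-c/\log p$.
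\end{theorem}
\begin{proof}
Fix $0\neq\omega\in N[Q]$, so that $Su^a\omega\subset N[Q+a]$. For $a\in\Lambda$, call $p^{-e}(Q+a)$ a \emph{good cube of level $e$} if $\kappa^eN[Q+a]\neq0$. Thus $Q$ is good of level $0$.

Let $p^{-e}(Q+a)$ be good and let $a'$ be a lattice point of $p(Q+a)$. Since $Q+\Lambda$ has positive distance from $H$, Proposition \ref{pro.key} applies to $a'$ for large $p$. It yields a bounded $b$ with $\kappa^{e+1}(Su^{a'+b}\omega)\neq0$. Therefore $p^{-e-1}(Q+a'+b)$ is good of level $e+1$.

Consequently, there is a constant $c_1$ with the following property. If a good cube of level $e$ is cut into $k^r$ equal subcubes, where $k=\lfloor p/c_1\rfloor$, then the interior of each contains a good cube of level $e+1$. Choose one in each and iterate, starting from $Q$. The limit set lies in $\Sigma_\p$. Give each chosen cube of level $e$ the mass $k^{-re}$. A set of diameter at most $p^{-e}$ meets a bounded number of them, as they are translates of one another by $p^{-e}\Lambda$. By the mass distribution principle \cite[\S4.1]{Fal}, the part of the limit set in any chosen cube of level $1$ has dimension at least $r\log k/\log p$. The theorem follows.
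\end{proof}

\subsection{Counting bad exponents}
To intersect the sets $\Sigma_\p$ for different $\p$, we need most exponents to be good, with a power saving. By a \emph{$K$-box} we mean a translate of $\{1,\ldots,K\}^r$ in $\Lambda$.

\begin{proposition}\label{pro.power}
Suppose that $S=\bC$ and that $m\Lambda$ is separating for all $m\geq1$. There is $\gamma>0$ such that, for every large $K$, the following holds for general admissible $\p$ (depending on $K$). Let $e\geq1$, $\omega\in\Omega$, and let $P$ be a $K$-box such that $P/p$ lies in a chamber and $\kappa^{e-1}N[P/p]\neq0$. Then
\[
\#\{a\in P\mid\kappa^e(u^a\omega)=0\}\leq K^{r-\gamma}.
\]
The model $A$ can be chosen independently of $K$.
\end{proposition}
\begin{proof}
We may fix $\omega$. Implied constants below do not depend on $K$, $\p$, $e$, or $P$. Let $U\subset W\setminus D$ be a nonempty affine open set on which $\omega$ is regular, viewed over $\Bbbk\coloneqq\Frac A$. Let $\epsilon_1,\ldots,\epsilon_r$ be the basis of $\Lambda$ and let $s=(s_1,\ldots,s_r)$ be variables. Set
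\[
\nabla\coloneqq\mathrm{d}+\Bigl(\sum_is_i\,\mathrm{d}\log u^{\epsilon_i}-\mathrm{d}\log u^{t_0}\Bigr)\wedge,\qquad
\sV\coloneqq\Omega^d(U)[s]\big/\nabla\Omega^{d-1}(U)[s].
\]
The space $V\coloneqq\sV\otimes_{\Bbbk[s]}\Bbbk(s)$ is the top de Rham cohomology of a regular connection in characteristic zero. It therefore has finite dimension $\chi$; see \cite[II.6]{Del}. The lattice $\Lambda$ acts semilinearly on $\sV$ and $V$ by $T_b\,\eta(s)\coloneqq u^b\eta(s+b)$. Let $v_b=T_bv_0$ be the class of $u^b\omega$. For $I\subset\Lambda$, let $V(I)\subset V$ be the span of the $v_b$ with $b\in I$.

Choose $m$ for which $\dim V(m\Lambda)$ is minimal. Then
\begin{equation}\label{eq.minimal}
V(m\Lambda)=V(mm'\Lambda)\subset V(m'\Lambda)\qquad\text{for all $m'\geq1$.}
\end{equation}
This is unaffected by extending $\Bbbk$. We enlarge $A$ so that Proposition \ref{pro.key} holds for this $m$, with constant $c$. From now on we only shrink $\Spec A$.

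\begin{claim}\label{cl.relation}
Let $I\subset\Lambda$ consist of vectors of norm at most $l\geq1$, and suppose that $V(I)\supset V(m\Lambda)$. There is a nonzero $q_I\in\Bbbk[s]$ of degree $O(l)$ with the following property for general admissible $\p$. If $q_I(a)\neq0$ modulo $\p$ and $\kappa^e(u^{a+\beta}\omega)=0$ for all $\beta\in I$, then $\kappa^e(u^{a+b}\omega)=0$ for all $b\in m\Lambda$ with $|b|\leq c$.
\end{claim}
\begin{proof}[Proof of the claim]
Choose $w_1,\ldots,w_\chi\in\sV$ that form a basis of $V$. A single nonzero polynomial multiplies $v_0$ and all $T_{\pm\epsilon_i}w_j$ into $\sum_j\Bbbk[s]w_j\subset\sV$. Applying the $T_{\pm\epsilon_i}$ repeatedly, we get identities $g_bv_b=\sum_jh_{bj}w_j$ in $\sV$, with $g_b\neq0$ and all degrees $O(|b|+1)$. At most $\chi$ of the $v_\beta$ with $\beta\in I$ are needed to span $V(I)$. By Cramer's rule, there is a nonzero $q_I$ of degree $O(l)$ such that
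\[
q_Iv_b\in\sum_{\beta\in I}\Bbbk[s]v_\beta\subset\sV\qquad\text{for all $b\in m\Lambda$ with $|b|\leq c$.}
\]
These are finitely many identities of forms modulo the image of $\nabla$, polynomial in $s$. Reduce them modulo $\p$, put $s=a$, and multiply by $u^{(p-1)t_0+a}$. In characteristic $p$,
\[
u^{(p-1)t_0+a}\,\nabla|_{s=a}\zeta=\mathrm{d}\bigl(u^{(p-1)t_0+a}\zeta\bigr),
\]
and this form is killed by $\Ca$. The claim follows.
\end{proof}

Let $Z$ be the set to be counted. Write $\#Z=\theta K^r$, and set $J\coloneqq r(\chi+1)$ and $\rho\coloneqq(\theta/8)^{2^J}$. It suffices to prove that $\rho=O(K^{-1/2})$, so we may assume that $\rho K\geq4$.

\begin{claim}\label{cl.cube}
There is a set $I\ni0$ of vectors of norm at most $4J/\rho$ such that $V(I)\supset V(m\Lambda)$ and $a+I\subset Z$ for at least $\rho K^r$ values of $a$.
\end{claim}
\begin{proof}[Proof of the claim]
We construct sets $I_0=\{0\}\subset I_1\subset\cdots\subset I_J$. Write $Z_j\coloneqq\{a\mid a+I_j\subset Z\}$ and $\#Z_j=\theta_jK^r$. Inductively, $\theta_j/8\geq(\theta/8)^{2^j}$, so $\theta_j\geq\rho$.

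Given $I_j$, take $i\equiv j\pmod r$. Consider the pairs of consecutive points of $Z_j$ on lines parallel to $\epsilon_i$. There are at least $\#Z_j-K^{r-1}\geq\frac34\#Z_j$ pairs. Their gaps add up to at most $K^r$, so at most $\frac14\#Z_j$ gaps exceed $4/\theta_j$. Hence some gap $n_j\leq4/\theta_j$ occurs at least $\theta_j\#Z_j/8$ times. Setting $I_{j+1}\coloneqq I_j\cup(I_j+n_j\epsilon_i)$, we get $\theta_{j+1}\geq\theta_j^2/8$.

Group the steps into $\chi+1$ rounds of $r$ steps. The increasing spaces $V(I_j)$ are constant during some round. This constant space contains $v_0$ and is mapped into, hence onto, itself by a positive power of each $T_{\epsilon_i}$. So it contains $V(m'\Lambda)$ for some $m'$. By \eqref{eq.minimal}, we may take $I=I_J$.
\end{proof}

For a given $K$ there are finitely many possible sets $I$, because $4J/\rho\leq JK$. We take $\p$ general enough that Claim \ref{cl.relation} holds for all of them, each $q_I$ remains nonzero, and $p>K$.

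Suppose that $a+I\subset Z$ and that $a$ has distance at least $c$ from the boundary of $P$. Then $\dist(a/p,H)\geq c/p$, as chambers are convex. If $q_I(a)\neq0$, then Claim \ref{cl.relation} and Proposition \ref{pro.key} give $\kappa^{e-1}N[a/p]=0$, contrary to our assumption. So $q_I(a)=0$. A nonzero polynomial $q$ has at most $K^{r-1}\deg q$ zeros in $P$ modulo $\p$. We conclude that
\[
\rho K^r\leq O(K^{r-1})+O(K^{r-1}/\rho),
\]
and so $\rho=O(K^{-1/2})$.
\end{proof}

\section{Non-nilpotence at Infinitely Many Primes}

\begin{theorem}\label{thm.manyprimes}
In Setup \ref{set.kummer}, suppose that $S=\bC$, that $m\Lambda$ is separating for all $m\geq1$, and that $N[x]\neq0$ on every chamber. Let $O\subset\bR^r$ be open and nonempty, let $\alpha<r$, and let $\mathcal{P}$ be a Zariski dense set of admissible points. Then there is a Zariski dense sequence $\p_1,\p_2,\ldots$ in $\mathcal{P}$ such that $O\cap\bigcap_i\Sigma_{\p_i}$ has Hausdorff dimension at least $\alpha$.
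\end{theorem}
\begin{proof}
By periodicity, there is a finite set $\Omega$ of nonzero forms such that for each $x\notin H$ we have $u^{\lfloor x\rfloor}\omega\in N[x]$ for some $\omega\in\Omega$. In this proof, a \emph{cube of level $n$} is a closed dyadic cube of side $2^{-n}$. We call a cube $Q$ \emph{$e$-alive at $\p$} if $p^eQ$ lies in a chamber and $\kappa^eN[p^eQ]\neq0$. This property passes to subcubes. Put $n_p(e)\coloneqq\lfloor e\log_2p\rfloor$.

\begin{claim}\label{cl.alive}
There is $\gamma'>0$ such that the following holds for every large integer $w$ and general admissible $\p$ (depending on $w$). Let $e\geq1$ and let $Q$ be an $(e-1)$-alive cube of level $n_p(e)-w$. Then at most $2^{2w(r-\gamma')}$ of its $2^{2wr}$ subcubes of level $n_p(e)+w$ fail to be $e$-alive.
\end{claim}
\begin{proof}[Proof of the claim]
Set $K=2^w$. The side of $p^eQ$ lies in $[K,2K)$. Its lattice points are covered by $2^r$ $K$-boxes contained in it, and Proposition \ref{pro.power} applies to each. Thus, apart from a proportion $O(K^{-1}+K^{-\gamma})$ of its volume, $p^eQ$ is a union of unit cubes $a+[0,1]^r$ such that $\kappa^e(u^a\omega)\neq0$ for all $\omega\in\Omega$.

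For a subcube $Q'$ as in the claim, $p^eQ'$ has side less than $2/K$. Only a proportion $O(K^{-1})$ of these meet $H$ or a hyperplane $x_i\in\bZ$. If $p^eQ'$ meets neither and lies in one of the above unit cubes, then $Q'$ is $e$-alive by the choice of $\Omega$.
\end{proof}

We may assume that $\alpha>\max\{0,r-\gamma'/2\}$. Set $\beta\coloneqq2^\alpha$ and $\theta\coloneqq(2^r-\beta)/2$. Fix a cube $Q_0\subset O\setminus H$ of level $n_0\geq0$. Choose large integers $w_i$ with
\[
2^r\sum_i2^{-\gamma'w_i}\leq\theta .
\]
Enumerate the nonzero elements of $A$ as $a_1,a_2,\ldots$. Choose a general $\p_i\in\mathcal{P}$ such that Claim \ref{cl.alive} holds for $w_i$, the characteristic $p_i$ exceeds $2^{2w_i+n_0}$, and $a_i\notin\p_i$. The last condition makes the sequence Zariski dense.

Suppose that $\Sigma\coloneqq Q_0\cap\bigcap_i\Sigma_{\p_i}$ has $\alpha$-dimensional Hausdorff measure zero. Cover $\Sigma$ by countably many small balls with $\sum(\text{radius})^\alpha$ small. For each ball, \emph{mark} all cubes that meet it and have the level closest to its size. If $m_n$ is the number of marked cubes of level $n$, we can arrange that $m_n=0$ for $n\leq n_0$ and $m_n\leq\theta\beta^{n-n_0-1}$ for $n>n_0$.

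We define \emph{surviving} cubes inductively. The cube $Q_0$ survives. A subcube of level $n>n_0$ survives if its parent survives, it is not marked, and it is $e$-alive at $\p_i$ whenever $n=n_{p_i}(e)+w_i$ with $e\geq1$. For given $n$ and $i$ there is at most one such $e$. By the size of $p_i$, we have $n_{p_i}(1)-w_i\geq n_0$ and $n_{p_i}(e)-w_i\geq n_{p_i}(e-1)+w_i$. As $Q_0$ is $0$-alive, every surviving cube of level $n_{p_i}(e)-w_i$ is $(e-1)$-alive at $\p_i$.

Let $s_n$ be the number of surviving cubes of level $n$, with $s_n=0$ for $n<n_0$. We show by induction that $s_n\geq\beta s_{n-1}$ for $n>n_0$. The inductive hypothesis gives $s_{n-2w_i}\leq\beta^{1-2w_i}s_{n-1}$ and $\beta^{n-n_0-1}\leq s_{n-1}$. By Claim \ref{cl.alive},
\begin{align*}
s_n&\geq2^rs_{n-1}-\sum_i2^{2w_i(r-\gamma')}s_{n-2w_i}-m_n\\
&\geq\Bigl(2^r-\beta\sum_i2^{-\gamma'w_i}-\theta\Bigr)s_{n-1}\geq\beta s_{n-1}.
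\end{align*}

By K\H{o}nig's lemma there is an infinite nested sequence of surviving cubes, one of each level. Their common point lies in $\Sigma$, hence in one of the balls. Then one cube of the sequence is marked, a contradiction.
\end{proof}

\section{Applications to Constancy Regions of Mixed Test Ideals}

We return to the notation of the introduction. Let $\pi\colon Y\to X$ be the log resolution, which we take to be projective, and set $\Delta_t\coloneqq\sum_j\ell_j(t)E_j$. Then
\[
\sJ(f^t)\,\omega_X=H^0\bigl(Y,\omega_Y(-\lfloor\Delta_t\rfloor)\bigr),\qquad
\tau_\p(f^t)\,\omega_X=\bigcup_e\Ca^e\bigl(f^{\lceil p^et\rceil}\omega_X\bigr).
\]
For general $\p$ we have $\tau_\p(f^t)\subset\sJ(f^t)_\p$ for all $t$. For a fixed rational $t$, equality holds at a general $\p$ \cite[Theorem 6.8]{HY}.

\subsection{Taking residues}
Choose $z\in\bC(Y)$ with $\Div z=W+Z_1-Z_2$, where $Z_1$ and $Z_2$ are general very ample divisors. We obtain an instance of Setup \ref{set.kummer} by letting $S$ be the image of $R$ in $\bC(W)$ and setting
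\[
M\coloneqq\bZ^n,\qquad u^a\coloneqq\bigl(f^az^{-\ell_0(a)}\bigr)\big|_W .
\]
Note that $u^b=f^b|_W$ for $b\in\Lambda$. We identify $L$ with $\bR^r$ by $t=t_0+x$. Each face then lies in a chamber.

If $\ell_0(t)\in\bZ$, set $\widetilde N(t)\coloneqq H^0(Y,\omega_Y(W-\lfloor\Delta_t\rfloor))$ and $\rho_t(\eta)\coloneqq\Res_W(z^{-\ell_0(t)}\eta)$. Local vanishing \cite[Theorem 9.4.1]{Laz} states that $H^1(Y,\omega_Y(-\lfloor\Delta_t\rfloor))=0$. So adjunction gives an exact sequence
\[
0\to\sJ(f^t)\,\omega_X\to\widetilde N(t)\xrightarrow{\rho_t}N(t)\to0 .
\]
Up to translating $t$ by $\bZ^n$ there are finitely many such sequences, so they all stay exact modulo a general $\p$. If $t$ lies on a face, then $\widetilde N(t)=\sJ(f^{t-(\eps,\ldots,\eps)})\,\omega_X$, and $N(t)$ is the jump twisted by $\omega_X$.

\begin{lemma}\label{le.translate}
Let $Q\subset\bR^n_{>0}$ be a compact subset of a face. For general admissible $\p$ and all $t=t_0+x\in Q$, the following hold.
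\begin{enumerate}
\item[(a)] If $x\in\Sigma_\p$, then $t$ is a contact point at $\p$.
\item[(b)] If $\kappa^eN[p^ex]=N[x]$ for all $e$, then $t$ is ordinary at $\p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $0<\lambda<1$. Since $\ell_j(1,\ldots,1)\geq1$ for all $j$, we have
\[
\widetilde N(p^et)\subset f^{\lfloor p^et\rfloor-(1,\ldots,1)}\omega_X\subset f^{\lceil p^e\lambda t\rceil}\omega_X\qquad\text{for $e\gg0$.}
\]
Therefore $\Ca^e\widetilde N(p^et)\subset\tau_\p(f^{\lambda t})\,\omega_X\cap\widetilde N(t)$. As $\Ca$ commutes with residues,
\[
\rho_t\bigl(\Ca^e\widetilde N(p^et)\bigr)=\Ca^eN(p^et)=\kappa^eN[p^ex].
\]
This proves (a). Under the hypothesis of (b), it shows that $\tau_\p(f^{\lambda t})+\sJ(f^t)=\sJ(f^{\lambda t})$ for $\lambda<1$ close to $1$.

By compactness, there is a finite set of rational points, independent of $\p$, that contains for each $t\in Q$ a point $t'$ with $t'_i>t_i$ for all $i$ and $\sJ(f^{t'})=\sJ(f^t)$. For general $\p$ and $\lambda$ close to $1$, on either side, we get $\tau_\p(f^{\lambda t})\supset\tau_\p(f^{t'})=\sJ(f^t)$. This gives (b).
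\end{proof}

\begin{theorem}\label{thm.main}
Assume the hypotheses of Theorem A. Let $O\subset\Phi\cap\bR^n_{>0}$ be open and nonempty, let $\alpha<r$, and let $\mathcal{P}$ be a Zariski dense set of admissible points. There is a Zariski dense subset of $\mathcal{P}$ such that the points of $O$ that are ordinary at all of its members form a set of Hausdorff dimension at least $\alpha$.
\end{theorem}
\begin{proof}
Shrink $O$ so that its closure is a compact subset of $\Phi\cap\bR^n_{>0}$. Discard the points of $\mathcal{P}$ that are not general enough for Lemmas \ref{le.exterior} and \ref{le.translate}. By hypotheses (a) and (b), the data on $W_h$ given by Lemma \ref{le.exterior} satisfy the assumptions of Theorem \ref{thm.manyprimes}. If $x$ lies in their non-nilpotent locus at $\p$, then $\kappa^e\colon N[p^ex]\to N[x]$ has rank at least $h$ for all $e$. For $t_0+x\in O$ the target has dimension $h$, so these maps are surjective. Now apply Lemma \ref{le.translate}(b).
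\end{proof}

Enlarging $A$ does no harm here. A dense set of closed points of a larger model has dense image in a smaller one, and test ideals commute with extensions of the finite ground field.

\begin{theorem}\label{thm.contact}
Theorem C holds.
\end{theorem}
\begin{proof}
The first assertion is Theorem \ref{thm.oneprime} together with Lemma \ref{le.translate}(a).

Let $f_1,\ldots,f_n$, $n\geq2$, define distinct hyperplanes in affine space. Blow up all flats in order of increasing dimension. The divisor $W$ over a flat $G$ has the linear form $\ell_0(t)=\sum_{f_i|_G=0}t_i$, and distinct flats give forms that are not proportional. So faces are dense in each wall $L=\{\ell_0=k\}$. The field $\bC(W)$ is generated over $\bC(G)$ by the ratios $f_i/f_j$ of the forms vanishing on $G$, and their exponents lie in $\Lambda$. Finally, $L$ contains an integral point $t_0$, so every $\p$ is admissible.
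\end{proof}

\begin{remark}
The hypothesis of Theorem C cannot be dropped. Take $f_1=f_2=xy(x^2-y^2)$ and the wall $t_1+t_2=1/2$. If $p\equiv3\pmod4$, then $f_1^{(p-1)/2}\in(x^p,y^p)$, and there are no contact points.
\end{remark}

\subsection{Adding functions with small exponents}
Let $0\neq f\in R$ and let $\mathfrak{b}=(b_1,\ldots,b_k)$ be primary to the maximal ideal of a point $o\in X$. Let $Y\to X$ be a log resolution of $f\mathfrak{b}$ and write $\mathfrak{b}\sO_Y=\sO_Y(-G)$.

\begin{theorem}\label{thm.auxiliary}
Let $c>0$ and $0<\sigma\leq1$ be rational. Suppose that exactly one component $W$ of $c\Div f+\sigma G$ has an integral coefficient, that $W$ lies over $o$, and that $(b_1:\cdots:b_k)$ maps $W$ birationally onto its image. Suppose also that $\sJ((f^c\mathfrak{b}^\sigma)^\lambda)$ jumps at $\lambda=1$. Let $r\gg0$ and let $g_0,\ldots,g_r$ be general linear combinations of the $b_i$. Then the tuple $(f,g_0,\ldots,g_r)$ and the face
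\[
\Phi=\Bigl\{(c,s_0,\ldots,s_r)\Bigm|s_i>0,\ \sum s_i=\sigma\Bigr\}
\]
satisfy the hypotheses of Theorem A.
\end{theorem}
Here \emph{general} refers to a Zariski open condition, so the coefficients of the $g_i$ may be taken in $\bQ$.
\begin{proof}
By Bertini's theorem, $\Div g_i=G+H_i$ with $H_i$ smooth and nonempty, and $Y$ is a log resolution of the new tuple. Let $L$ be the affine span of $\Phi$. Along $L$ only the coefficients $s_i$ of the $H_i$ vary, so $\Phi$ is a face. Its jump is that of $f^c\mathfrak{b}^\sigma$; call its length $h\geq1$.

For $(c,s)$ on any face of $L$, we have $\sum\{s_i\}=\sigma+j$ with $j\in\bZ$. The sum is positive and $\sigma\leq1$, so $j\geq0$. The line bundle defining $N(c,s)$ is the one for $\Phi$ tensored with $\sO_W(-jG)$, which is globally generated. Hence $\dim N(c,s)\geq h$. This is (a).

For a linear combination $g$ of the $b_i$, let $\zeta_g\coloneqq g(x_1)\cdots g(x_h)$, a section of $\sO_W(-G)^{\boxtimes h}$. Let $V$ be the span of all $\zeta_g$. The map defined by $V$ sends a cycle to the Chow form of its image in $\bP^{k-1}$, so it is birational on $\Sym^hW$. The $\zeta_g$ form an irreducible family spanning $V$. So, for $r\geq\dim V$, any $\dim V$ of the sections $\zeta_{g_0},\ldots,\zeta_{g_r}$ form a basis. In particular, these sections map $\Sym^hW$ birationally onto some $Z\subset\bP^r$.

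The $m$-th power map of $\bP^r$ is birational on $Z$ unless some nontrivial element of $\mu_m^{r+1}/\mu_m$ preserves $Z$. Such an element would induce a linear automorphism of $V$ with all $\zeta_{g_i}$ as eigenvectors. An automorphism with $\dim V+1$ eigenvectors in general position is a scalar, so the element would be trivial. This is (b).
\end{proof}

\begin{example}\label{ex.cone}
Let $F$, $k$, and $\sigma$ be as in Theorem B. Take $f=F$, $\mathfrak{b}=\m=(x_1,\ldots,x_\nu)$, and $c=(k-\sigma)/\delta\in(0,1)$. The blow-up of the origin is a log resolution. Its exceptional divisor $W=\bP^{\nu-1}$ has coefficient $k$, and the jump is $\m^{k-\nu}/\m^{k-\nu+1}$. So Theorem B follows from Theorems \ref{thm.main} and \ref{thm.auxiliary}.
\end{example}

\subsection{Convergence of constancy regions}
Let $\mathcal{A}$ be a constancy region of $\sJ$ and let $\mathcal{A}_p$ be the region where the test ideal takes the corresponding value. Carvajal-Rojas and St\"abler ask whether $\overline{\mathcal{A}}_p\to\overline{\mathcal{A}}$ in the Hausdorff distance \cite[\S5.2]{CRS}. This can fail because $\mathcal{A}_p$ may have points near a distant wall.

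\begin{example}\label{ex.hausdorff}
Let $g_1=y^2+x^3$ and $g_2=x^2+y^3$, and let $l$ be a general affine linear form over $\bQ$. Set
\[
f_1\coloneqq g_1^5l^6,\qquad f_2\coloneqq g_2^5l^4 .
\]
Away from the origin, $g_1g_2l$ has normal crossings. On the minimal log resolution, the triples consisting of the order of $g_1$, the order of $g_2$, and the log discrepancy of an exceptional divisor are
\[
(2,2,2),\quad(3,2,3),\quad(2,3,3),\quad(6,4,5),\quad(4,6,5).
\]
Let $\mathcal{A}$ be the region where $\sJ(f^t)=\m=(x,y)$. It contains $(0,1/6)$.

Near $t^*\coloneqq(1/6,0)$, only the divisor with triple $(6,4,5)$ can make the multiplier ideal nontrivial at the origin. So, near $t^*$, we have $\sJ(f^t)\subset\m$ if and only if $6t_1+4t_2\geq1$. In that case also $\sJ(f^t)\subset(l)$. Hence $t^*\notin\overline{\mathcal{A}}$.

Now let $p\equiv5\pmod6$ be large. The $F$-pure threshold of $g_1$ is $c_p=\frac56-\frac1{6p}$; see \cite[Example 4.3]{MTW}. At $t=(c_p/5,0)$ the exponents of $g_1$ and $l$ are less than $1$, so $\tau_p(f^t)$ is trivial away from the origin. At the origin it is a proper ideal containing $\tau_p(g_1^{5/6})=\m$. Thus $(c_p/5,0)\in\mathcal{A}_p$. These points converge to $t^*$, so the Hausdorff distance between $\overline{\mathcal{A}}_p$ and $\overline{\mathcal{A}}$ does not tend to zero.
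\end{example}

\subsection{Further questions}
Our method leaves two problems open.

\begin{question}
Can hypothesis (a) be removed from Theorem A?
\end{question}

Without it, the orbits of $x$ under multiplication by infinitely many primes must all avoid a fixed open subset of $\bR^r/\Lambda$. The counting in Theorem \ref{thm.manyprimes} cannot afford this.

\begin{question}
In the situation of Theorem A, is some rational point of $\Phi\cap\bR^n_{>0}$ ordinary at infinitely many primes?
\end{question}

The Musta\c{t}\u{a}--Srinivas conjecture predicts that all of them are. For a fixed denominator, however, the relevant exponents $a\in\Lambda$ are spaced at distances comparable to $p$, and Proposition \ref{pro.power} gives no information about so sparse a set.

\end{document}
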